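\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{Gr}

\title{Negative Geometries of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

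\begin{document}
\maketitle

\begin{abstract}
The logarithm of the MHV amplitude in planar $\mathcal N=4$ super Yang--Mills theory is expanded geometrically as a sum over connected graphs. Each graph contributes the canonical form of a semi-algebraic set called its negative geometry. We prove that almost no negative geometry has a canonical form. The obstruction is a part of the Brown--Dupont genus that no birational change of the ambient variety can remove. For five or more particles it already occurs for a tree, and for four particles it occurs for a graph with eight vertices and three cycles. It survives the sum over all graphs with a given number of cycles. Hence the loops of loops expansion is obstructed at every order for five or more particles, and at every order from three on for four particles. Finally, we prove a Mn\"ev-type universality theorem for the faces of negative geometries.
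\end{abstract}

\section{Introduction}

The \emph{amplituhedron} of Arkani-Hamed and Trnka \cite{AT} encodes scattering amplitudes in planar $\mathcal N=4$ super Yang--Mills theory. For MHV amplitudes with $n$ particles and $L$ loops, it consists of $L$-tuples of lines $\ell_i$ in $\PP^3$. Each line lies in the tree amplituhedron $\aA_{n,2,2}(Z)$, and each pair satisfies $\br{\ell_i\ell_j}\geq0$. Arkani-Hamed, Henn and Trnka \cite{AHT} applied inclusion--exclusion to the latter conditions. This produces one \emph{negative geometry} $\nN_G$ for each graph $G$, defined by $\br{\ell_i\ell_j}\leq0$ along the edges. The integrand of the logarithm of the amplitude is then written as the alternating sum of their canonical forms over all connected graphs. Sorting the graphs by their number of cycles gives the \emph{loops of loops expansion} \cite{BOPT}. Its appeal is that the tree term for $n=4$ can be summed over all $L$, which gives a geometric approach to strong coupling.

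This program treats each $\nN_G$ as a positive geometry in the sense of \cite{ABL}, or of its weighted version \cite{DHS}; see \cite[Section 3]{BOPT}. Forms have been found at all loop orders for (1) trees with $n=4$ \cite{AHT}; (2) graphs with one cycle and $n=4$ \cite{BOPT}; (3) paths with $n=5$ \cite{CHTZ} and with arbitrary $n$ \cite{GL}. See \cite{DOP,PSS} for recent developments. A method for general graphs is outlined in \cite{BOPT}. It fixes the form by requiring logarithmic singularities and prescribed behaviour on cuts.

Brown and Dupont \cite{BD} attach canonical forms to relative cycles of pairs of varieties $(X,Y)$ of \emph{genus zero}. Koefler, Pavlov and Sinn \cite{KPS1} found that tree amplituhedra usually give pairs of positive genus. They suggested that this genus might be removed by changing the ambient variety. For $m=2$ they later showed that it is caused only by strata that miss the amplituhedron, and deduced that the $m=2$ amplituhedron is a positive geometry \cite{KPS2}.

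In this article we ask whether the same holds for negative geometries. To make the question precise we attach a genus $g(\sigma)$ to a semi-algebraic chain $\sigma$ itself. It is a lower bound for the genus of every birational model in which $\sigma$ is a relative cycle. If it is positive, then $\sigma$ is not a positive geometry, with or without weights. Moreover, logarithmic singularities, vanishing on unphysical cuts and the values of all maximal residues then leave at least $g(\sigma)$ parameters of the form undetermined (Proposition \ref{prop:obstruction}).

For $n=4$ all trees have genus zero, in agreement with \cite{AHT} (Proposition \ref{prop:trees4}). This turns out to be exceptional. For every $n\geq5$ and every $Z$, a tree with eleven vertices has positive genus, and six vertices suffice for $n\geq6$ and generic $Z$. For $n=4$, a graph with eight vertices and three cycles has positive genus (Theorem \ref{thm:small}). The terms of the loops of loops expansion inherit the obstruction (Theorem \ref{thm:expansion}). For every $n\geq4$, all basic semi-algebraic sets of a general kind occur as faces of negative geometries (Theorem \ref{thm:murphy}), and almost all graphs have genus larger than any given bound (Theorem \ref{thm:almostall}). To our knowledge, no negative geometry was previously known to lack a canonical form.

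Several ingredients come from earlier work. Our elliptic curves are instances of the double box curve \cite{CL}, in the twistor description of \cite{VV}. Freezing a loop line at a vertex of $\aA_{n,2,2}$ is used in \cite[Section 4.1]{BOPT} and \cite{GL}. Complex incidence varieties of lines are studied in \cite{HMPS}. The universality proof adapts the constructions of von Staudt and Mn\"ev \cite{Mnev}. The new points are that these varieties meet the real boundary, and that their contributions cannot cancel.

The article is organized as follows. Section \ref{sec:prelim} fixes notation and introduces the genus of a chain. Section \ref{sec:zero} treats trees for $n=4$. In Section \ref{sec:cuts} we develop a method for computing faces. We apply it to small graphs in Section \ref{sec:small} and to universality in Section \ref{sec:murphy}.

\section{Preliminaries}\label{sec:prelim}

Let $n\geq4$, and let $Z$ be a real $n\times4$ matrix with rows $Z_i$ and positive maximal minors $\br{ijkl}$. We view lines in $\PP^3$ as decomposable vectors in $\wedge^2\C^4$. The \emph{bracket} $\br{\ell\ell'}$ is the symmetric pairing given by the wedge product. It vanishes exactly when the lines meet.

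For $i<j$ we call $(ij)=Z_i\wedge Z_j$ a \emph{chord}, and write $\br{\ell\,ij}$ for its bracket with $\ell$. The chords $(12),(23),\ldots,(n-1\;n),(1n)$ are the \emph{sides}, and the others are \emph{diagonals}. The bracket of two chords is zero if they share an index, negative if they cross in the $n$-gon, and positive otherwise.

The amplituhedron $\aA=\aA_{n,2,2}(Z)\subset\gr(2,4)$ consists of the lines $\sum_{i<j}p_{ij}\,(ij)$, where the $p_{ij}\geq0$ are the maximal minors of a real $2\times n$ matrix of rank two. For small $\varepsilon>0$, the sum of the side brackets minus $\varepsilon(\br{\ell\,13}+\br{\ell\,24})$ is a linear form $\lambda(\ell)$ that is positive on every chord. We work in the affine chart $\GG=\{\lambda=1\}$ of $\gr(2,4)$, which contains $\aA$, and write its points up to positive scalars. We orient $\GG(\R)$ by a nowhere vanishing real $4$-form $\eta$ on $\GG$. This form has a pole of order four along $\lambda=0$.

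We will use three facts.
\begin{enumerate}
\item[(A1)] Side brackets are non-negative on $\aA$. A side bracket vanishes on a positive combination of chords exactly when the side shares an index with each of them.
\item[(A2)] The brackets with $a_1,\ldots,a_r$ have independent differentials at a common zero $\ell\in\GG$ exactly when $\ell,a_1,\ldots,a_r$ are linearly independent. Hence the two sides at $Z_i$ transversally cut out the plane of lines through $Z_i$, away from the lines contained in $\operatorname{span}(Z_{i-1},Z_i,Z_{i+1})$. At a diagonal, the four vanishing side brackets are local coordinates.
\item[(A3)] The set $\aA$ is the closure of its interior, and its boundary lies in the union of the zero sets of the side brackets \cite[Proposition 3.1]{RST}, see also \cite[Section 2]{KPS1}. So if the side brackets vanishing at $\ell\in\aA$ have independent differentials, then near $\ell$ the set $\aA$ is the orthant where they are non-negative.
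\end{enumerate}

\subsection{A dash of Negative Geometry}

Let $X$ be an irreducible complex variety of dimension $d$ defined over $\R$. A \emph{chain} $\varphi[\theta]$ on $X$ is the set $X(\R)$, oriented by a non-zero real rational $d$-form $\theta$ and weighted by a semi-algebraic function $\varphi\colon X(\R)\to\mathbb Z$. We identify chains that agree outside a proper subvariety. Thus chains depend only on the real birational class of $X$.

\begin{definition}
The \emph{negative geometry} of a simple graph $G$ with vertex set $V$ is the closure of
\[
\{(\ell_i)_{i\in V}\in\aA^V \mid \br{\ell_i\ell_j}<0\text{ for all edges }ij\text{ of }G\}.
\]
We write $\nN_G$ for the corresponding chain on $\GG^V$. The term of order $c$ at $L$ loops in the \emph{loops of loops expansion} is, up to sign, the chain $\nN_{L,c}=\sum_G\nN_G$. The sum runs over all connected graphs on $[L]$ with $c$ cycles, that is, with $L-1+c$ edges.
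\end{definition}

A \emph{flag} is a sequence $X=X_0,X_1,\ldots,X_r$ in which $X_{j+1}$ is a prime divisor on a normal variety birational to $X_j$. Let $t$ be a local equation of a real prime divisor $D$, and let $dt\wedge\theta$ have neither a zero nor a pole along $D$. The boundary of $\varphi[dt\wedge\theta]$ along $D$ is $(\varphi_+-\varphi_-)[\theta|_D]$, where $\varphi_\pm$ is the limit of $\varphi$ as $t\to0^\pm$. Along a non-real divisor the boundary is zero. Iterating gives the boundary $\partial\sigma$ of a chain $\sigma$ along a flag. A non-zero iterated boundary is a \emph{face} of $\sigma$.

Suppose that real functions $t_1,\ldots,t_r$ form a regular system of parameters at the generic point of a real subvariety $S$. They define a flag by setting $t_1,t_2,\ldots$ to zero in turn. If $dt_1\wedge\cdots\wedge dt_r\wedge\theta$ is regular and non-zero at the generic point of $S$, then induction on $r$ gives
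\begin{equation}\label{eq:corner}
\partial\big(\varphi[dt_1\wedge\cdots\wedge dt_r\wedge\theta]\big)=\Big(\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\cdots\epsilon_r\,\varphi_\epsilon\Big)[\theta|_S].
\end{equation}
Here $\varphi_\epsilon$ is the value of $\varphi$ for $0<\epsilon_1t_1\ll\cdots\ll\epsilon_rt_r\ll1$ near a general point of $S(\R)$.

We need only one feature of positive geometries \cite{ABL} and weighted positive geometries \cite{DHS}. Both definitions are recursive. They require every iterated boundary component to carry a \emph{unique} rational top form with the prescribed simple poles and residues. On singular components, poles are taken along prime divisors of the normalization.

\subsection{A touch of Hodge Theory}

A chain $\sigma$ is a locally finite cycle on every sufficiently small smooth Zariski open set $U\subset X$. It therefore has a class $[\sigma]$ in the Borel--Moore homology
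\[
H(U):=H_d^{\mathrm{BM}}(U,\Q)\cong H^d(U,\Q)(d).
\]
We recall the following from \cite{Deligne}, see also \cite{BD}. The mixed Hodge structure $H(U)$ has types $(p,q)$ with $p,q\leq0$, and $F^0H(U)$ is the space of logarithmic $d$-forms on $U$. Restriction to open subsets and boundary maps to smooth divisors are morphisms of mixed Hodge structures. On $F^0$ they are the restriction and, up to a constant, the residue of forms. The functor $H\mapsto F^0H\cap W_{-1}H_\C$ is exact. For a pair $(X,Y)$ of projective varieties, its value on $H_d(X,Y)$ has dimension
\[
g(X,Y)=\sum_{p>0}h^{-p,0}(H_d(X,Y)),
\]
which is the genus of the pair.

\begin{definition}
Let $M(\sigma)\subset H(U)$ be the smallest mixed Hodge substructure containing $[\sigma]$, and put $K(\sigma)=F^0M(\sigma)\cap W_{-1}M(\sigma)_\C$. The \emph{genus} of $\sigma$ is $g(\sigma)=\dim K(\sigma)$.
\end{definition}

\begin{lemma}\label{lem:residue}
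The space of rational forms $K(\sigma)$ does not depend on $U$. The iterated residue along any flag maps $K(\sigma)$ onto $K(\partial\sigma)$. In particular, $g(\sigma)\geq g(\partial\sigma)$. Sums of chains of genus zero have genus zero.
\end{lemma}
\begin{proof}
Images and preimages of substructures under a morphism are substructures. So a morphism maps the substructure generated by a class onto the one generated by its image. By exactness it is also surjective on the spaces $K$. Applying this to restriction, which is injective on forms, gives the first claim. Applying it to boundary maps gives the second. The last claim holds because $M(\sigma+\sigma')$ lies in a quotient of $M(\sigma)\oplus M(\sigma')$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\sigma$ be a chain of positive genus on a smooth projective variety $X$.
\begin{enumerate}
\item[(a)] Let $X'$ be a projective variety birational to $X$. If $[\sigma]$ is the restriction of a class in $H_d(X',Y')$, then $g(X',Y')\geq g(\sigma)$.
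\item[(b)] The forms in $K(\sigma)$ are logarithmic, with poles on $X$ only along the boundary of $\sigma$. Their iterated residues vanish along every flag with $\partial\sigma=0$, and along every flag ending in a point.
\item[(c)] The chain $\sigma$ is neither a positive geometry nor a weighted positive geometry.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), the image of $H_d(X',Y')\to H(U)$ contains $M(\sigma)$, and the claim follows by exactness. Part (b) follows from Lemma \ref{lem:residue}, since $K=0$ for the zero chain and for any chain on a point.

For (c), take $0\neq\kappa\in K(\sigma)$. If $\kappa$ has a pole along a prime divisor, pass to its residue on the normalization of that divisor, and repeat. The poles are simple, so each residue is non-zero. By (b), the process stops on an iterated boundary component of $\sigma$ of positive dimension. There we have a non-zero top form without poles. Adding it to a canonical form of that component contradicts uniqueness.
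\end{proof}

We will detect positive genus on curves.

\begin{lemma}\label{lem:curve}
Let $\gamma$ be a chain on a smooth projective curve $C$, with $\int_\gamma\omega\neq0$ for some holomorphic form $\omega$. Then $g(\gamma)\geq1$. If the Jacobian of $C$ is simple, then $g(\gamma)$ is the genus of $C$.
\end{lemma}
\begin{proof}
The space $W_{-1}M(\gamma)$ is a Hodge substructure of $H_1(C,\Q)$ of dimension $2g(\gamma)$. So it suffices to show that it is non-zero. Otherwise $M(\gamma)$ has type $(0,0)$, and $[\gamma]\in F^0H_1(C,C\setminus U)$. This space annihilates $F^1H^1(C,C\setminus U)=H^0(C,\Omega^1_C)$, which contradicts $\int_\gamma\omega\neq0$.
\end{proof}

\section{Trees that make genus zero geometries}\label{sec:zero}

We begin with the case solved in \cite{AHT}, and check that our obstruction vanishes there.

\begin{proposition}\label{prop:trees4}
For $n=4$, the negative geometry of every tree has genus zero.
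\end{proposition}
\begin{proof}
We may take $Z$ to be the identity. The interior of $\aA$ is the positive orthant in the chart
\begin{equation}\label{eq:chart}
\ell=(13)+x(12)+y(14)+z(34)+w(23)+(xz+yw)(24),
\end{equation}
and $\br{\ell\ell'}=-(x-x')(z-z')-(y-y')(w-w')$. We show by induction that $\nN_G$ is a sum of pieces, each mapped diffeomorphically onto an orthant by a birational map. The class of an orthant spans $H((\C^*)^d)=\Q(0)$, so Lemma \ref{lem:residue} then gives the claim.

Let $\ell$ be the line at a leaf and $\ell'$ the line at its neighbour. The three lines $x=x'$, $y=y'$ and $(x-x')z'+(y-y')w'=0$ cut the $(x,y)$-quadrant into six projectively convex polygons. Their combinatorial types do not depend on $\ell'$. On each polygon, the three coefficients of $\br{\ell\ell'}$ as an affine function of $(z,w)$ have constant signs. So the allowed values of $(z,w)$ also form a polygon of constant type. The vertices of both polygons are rational functions of the preceding variables. Triangulating both by diagonals and passing to barycentric coordinates completes the induction.
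\end{proof}

\section{Cuts make faces that do not cancel}\label{sec:cuts}

A variety defined by boundary equations need not carry a face, because the terms in \eqref{eq:corner} may cancel. Faces of different graphs may also cancel in a sum. In this section we describe a class of varieties for which neither happens.

\begin{definition}
Let $G$ be a triangle-free graph on $V$. An irreducible real subvariety $S\subset\GG^V$ is a \emph{cut} of $G$ if the following hold at a general point of $S$.
\begin{enumerate}
\item[(C1)] The brackets of the edges of $G$, together with all side brackets that vanish on $S$, form a regular system of parameters along $S$.
\item[(C2)] The vertices can be ordered so that each has at most two earlier neighbours, and the lines at a vertex and at its earlier neighbours are linearly independent in $\wedge^2\C^4$.
\end{enumerate}
We put $S_+=S(\R)\cap\aA^V$. We write $\theta$ for the residue on $S$ of $\bigwedge_{i\in V}\eta(\ell_i)$ divided by the product of the parameters in (C1).
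\end{definition}

We call a line $\ell\in\aA$ \emph{anchored} if $\br{\ell\,13}<0$, or if $\br{\ell\,12}=0$ and $\br{\ell\,2n}<0$. For example, $(13)$ is anchored. The main result of this section is the following.

\begin{proposition}\label{prop:cut}
Let $S$ be a cut of $G$, and let $V'\supset V$ be a finite set. There is a flag from $\GG^{V'}$ to $S$ such that, after fixing the sign of $\theta$, every graph $G'$ on $V'$ satisfies
\[
\partial\nN_{G'}=\varphi_{G'}[\theta],\qquad \varphi_{G'}\in\{0,1\},\qquad \varphi_{G'}=0\text{ outside }S_+.
\]
Suppose that $G'$ contains $G$. Let $p$ be a general point of $S_+$ at which all vertices of $V$ with a neighbour outside $V$ are anchored. Then $\varphi_{G'}(p)=1$ if all additional edges of $G'$ inside $V$ have negative bracket at $p$, and $\varphi_{G'}(p)=0$ if one of them has positive bracket.
\end{proposition}

The idea is to impose the edge equations before the side equations. At that stage the lines have no accidental incidences, as we show first. By (C1), a unique component $\Sigma$ of the zero set of the edge brackets contains $S$.

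\begin{lemma}\label{lem:generic}
If $i\neq j$ are not adjacent in $G$, then $\br{\ell_i\ell_j}$ does not vanish identically on $\Sigma$. Neither does the bracket of any $\ell_i$ with a fixed line.
\end{lemma}
\begin{proof}
The second claim holds because the closure of $\Sigma$ is stable under the connected group $\mathrm{PGL}_4(\C)$. For the first, we work near a general point of $S$. By (C2) and (A2), the edge equations among the first $i$ vertices define a manifold $\Sigma_i$, and $\Sigma_i\to\Sigma_{i-1}$ is a submersion. We show by induction that at a general point of $\Sigma_i$ all lines are distinct, and lines at non-adjacent vertices are skew.

If $i$ has two earlier neighbours, they are not adjacent, so their lines are skew. Thus $\ell_i$ ranges over an open part of an irreducible quadric of dimension at least two. This quadric spans the orthogonal complement of the lines at the earlier neighbours. If $\br{\ell_i\ell_j}$ vanishes on it for some $j<i$, then $\ell_j$ lies in the span of those lines. The span contains no further line, so by distinctness $j$ is a neighbour of $i$. Finally, a general $\ell_i$ in the quadric differs from all earlier lines.
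\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Whenever $\br{\ell\,12}$ is one of the parameters of a flag, we put it before the other side brackets of $\ell$. With this convention, a condition $\br{\ell\,13}<0$ has no effect in \eqref{eq:corner} at an anchored line. This is clear for the first kind of anchored line. For the second, consider the Pl\"ucker relation
\[
\br{\ell\,13}\br{\ell\,2n}=\br{\ell\,12}\br{\ell\,3n}+\br{\ell\,1n}\br{\ell\,23}.
\]
When $\br{\ell\,12}$ has reached zero and the other side brackets are still positive, it gives $\br{\ell\,13}<0$.

We first send the lines indexed by $V'\setminus V$ to $(13)$, one at a time, using their four side brackets as parameters. By (A3), each step deletes a vertex and imposes $\br{\ell_j\,13}<0$ on its remaining neighbours $j$. Such a condition on the deleted vertex has no effect, since $(13)$ is anchored. We arrive at the negative geometry of the graph induced on $V$, with the extra condition $\br{\ell_j\,13}<0$ for each $j$ that has a neighbour outside $V$.

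Next we use the parameters $-\br{\ell_i\ell_j}$ for the edges of $G$, and after them the side brackets in (C1). By Lemma \ref{lem:generic} and (A3), near a general real point of $\Sigma$ the weight of our chain depends only on the signs of the brackets of edges common to $G$ and $G'$. If an edge of $G$ is missing from $G'$, then the terms of \eqref{eq:corner} for $\Sigma$ cancel in pairs, and $\varphi_{G'}=0$.

If $G'$ contains $G$, then the chain is supported in the orthant where all parameters are non-negative. So \eqref{eq:corner} for $S$ has a single term, with value $0$ or $1$. It vanishes outside the closed set $\aA^V$. Its value at $p$ follows from (A3) and the first paragraph.
\end{proof}

We say that $G'$ \emph{extends $G$ at} $W\subset V$ if $G'$ induces $G$ on $V$, and only vertices of $W$ have neighbours outside $V$. Given coordinates $\tau_1,\ldots,\tau_r$, we call the range $0<\tau_1\ll\cdots\ll\tau_r\ll1$ the \emph{corner}.

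\begin{corollary}\label{cor:genus}
Let $S$ be a cut of $G$ that is birational over $\R$ to $C\times\mathbb A^r$, where $r\geq0$ and $C$ is a smooth projective curve with a non-zero real holomorphic form $\omega$. Let $W\subset V$, and assume:
\begin{enumerate}
\item[(i)] the coordinates $\tau_j$ of $\mathbb A^r$ are non-negative on $S_+$;
\item[(ii)] the forms $\theta$ and $d\tau_1\wedge\cdots\wedge d\tau_r\wedge\omega$ orient $S_+$ in the same way in the corner;
\item[(iii)] over some arc of $C(\R)$, the corner lies in $S_+$ and the vertices of $W$ are anchored.
\end{enumerate}
Let $\sigma=\sum m_{G'}\nN_{G'}$ be a sum over graphs on $V'$ with all $m_{G'}\geq0$, such that $m_{G'}>0$ for some $G'$ extending $G$ at $W$. Then $g(\sigma)\geq1$. If the Jacobian of $C$ is simple, then $g(\sigma)$ is at least the genus of $C$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:cut}, the chain $\sigma$ has a face $\varphi[\theta]$ with $\varphi\geq0$ supported on $S_+$, and $\varphi\geq1$ in the corner over the arc. Take its boundary along $\tau_1,\ldots,\tau_r$. By (i), only one term of \eqref{eq:corner} contributes. By (ii), the result is $\gamma=\psi[\omega]$ with $\psi\geq0$, and $\psi\geq1$ on the arc. Hence $\int_\gamma\omega=\int\psi\,|\omega|>0$, and Lemmas \ref{lem:curve} and \ref{lem:residue} apply.
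\end{proof}

\section{Small graphs make positive genus geometries}\label{sec:small}

We consider three graphs, each with a distinguished edge $uv$.
\begin{itemize}
\item The tree $T_6$ has two leaves attached to each of $u$ and $v$.
\item The tree $T_{11}$ has edges $uv,\ uc_5,\ vc_1,\ vc_3$, and two leaves attached to each of $c_1,c_3,c_5$.
\item The graph $G_8$ consists of the two squares $u\,a_1b_1v$ and $a_2e_1b_2e_2$ together with the edges $ua_2$ and $vb_2$. It has eight vertices and ten edges, hence three cycles.
\end{itemize}

\begin{theorem}\label{thm:small}
The chain $\nN_G$ has positive genus, and so is not a weighted positive geometry, in each of the following cases:
\begin{enumerate}
\item[(a)] $G=T_{11}$, $n\geq5$, and $Z$ is arbitrary;
\item[(b)] $G=T_6$, $n\geq6$, and $Z$ is generic;
\item[(c)] $G=G_8$ and $n=4$.
\end{enumerate}
In particular, all trees have negative geometries of genus zero if and only if $n=4$.
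\end{theorem}

\begin{theorem}\label{thm:expansion}
The term $\nN_{L,c}$ of the loops of loops expansion has positive genus if
\[
n\geq5,\quad L\geq11,\quad 0\leq c\leq\tbinom{L-11}{2},
\qquad\text{or}\qquad
n=4,\quad L\geq8,\quad 3\leq c\leq3+\tbinom{L-8}{2}.
\]
\end{theorem}

In each case we construct a cut on which $u$ and $v$ each meet three given lines. We use the same letter for a vertex and its line.

\begin{lemma}\label{lem:box}
Fix two triples of pairwise skew real lines. Let $E\subset\gr(2,4)^2$ be defined by the seven conditions that $u$ meets the first triple, $v$ meets the second, and $\br{uv}=0$. The first six conditions transversally cut out $\PP^1\times\PP^1$, and $\br{uv}$ is a form of bidegree $(2,2)$ on it. Suppose that its discriminant in one variable is a quartic with distinct roots. Then $E$ is a smooth curve of genus one, and the residue $\omega$ of $\eta(u)\wedge\eta(v)$ divided by the seven brackets is holomorphic and non-zero.
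\end{lemma}
\begin{proof}
Three pairwise skew lines have an invertible Gram matrix. Hence the lines meeting them form a smooth conic, cut out transversally. A singular point of $E$ would give a multiple root of the discriminant. Each of $u$ and $v$ occurs in four of the seven brackets, which cancels the pole of $\eta$ along $\lambda=0$. The last claim follows by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We verify the assumptions of Corollary \ref{cor:genus} with $C=E$ and $W=\{u\}$. Throughout, (A1) determines which side brackets vanish.

\smallskip
(a) Rescaling the rows of $Z$ by positive numbers does not change $\aA$. So we may assume that $Z_1+Z_3+Z_5=Z_2+Z_4$ and that all maximal minors of the first five rows equal one. Put
\begin{align*}
c_1&=(12)+(14)=(13)+(15), &&\text{with leaves }(24),\ (35),\\
c_3&=(13)+(34)=(23)+(35), &&\text{with leaves }(14),\ (25),\\
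c_5&=(15)+(35)=(25)+(45), &&\text{with leaves }(13),\ (24).
\end{align*}
These nine lines lie in $\aA$. Each leaf is a diagonal, so it is cut out transversally by four side brackets. Exactly two side brackets vanish at $c_i$, and by (A2) they locally cut out the plane of lines through $Z_i$. The two leaves define distinct lines in this plane, which intersect in $c_i$. So the equations among these nine vertices cut out a reduced point.

Let $u$ meet $(12),(34),c_5$, and let $v$ meet $(45),c_1,c_3$. All brackets within each triple equal one, so the triples are pairwise skew. The two conics are parametrized by
\[
u=(Z_1+sZ_2)\wedge(Z_3+sZ_4),\qquad
v=\big((1-t)Z_1+tZ_2+tZ_4\big)\wedge(Z_4+tZ_5).
\]
The brackets of $v$ with $(13),(14),(23),(24)$ are $-t,\ -t^2,\ 1,\ t(1-t)$. Therefore
\[
\br{uv}=t(1-t)s^2+(1-t^2)s-t.
\]
Its discriminant in $s$ is
\[
q(t)=t^4-4t^3+2t^2+1=(t-1)(t^3-3t^2-t-1).
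\]
The cubic has discriminant $-176$ and does not vanish at $1$, so Lemma \ref{lem:box} applies.

For each $0<t<1$ there is a root $s>0$. At such a point $u$ and $v$ lie in $\aA$, and the only side brackets vanishing on them are the three we imposed. Moreover $\br{u\,13}=-s^2<0$. This proves (C1) and (iii) for $S\cong E$. For a tree, (C2) only asks that adjacent lines be distinct, which they are. Finally, $\theta$ is a constant multiple of $\omega$, which gives (ii) with $r=0$ after choosing the sign of $\omega$.

\smallskip
(b) Place the leaves of $u$ at the diagonals $(35),(46)$, and those of $v$ at $(15),(26)$. Let $u$ also meet $(12)$, and let $v$ also meet $(34)$. With $P=Z_1+sZ_2$ and $Q=Z_3+tZ_4$, the two conics are
\[
u=\br{P456}\,P\wedge Z_3+\br{P346}\,P\wedge Z_5,\qquad
v=\br{2Q56}\,Z_1\wedge Q+\br{12Q6}\,Q\wedge Z_5.
\]
For $s,t>0$ these lines lie in $\aA$, no further side bracket vanishes, and $\br{u\,13}<0$. We have
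\begin{align*}
\br{uv}={}&st\br{1234}\br{P456}\br{2Q56}+t\br{P345}\br{P456}\br{12Q6}\\
&-s\br{P346}\br{2Q56}\br{12Q5}.
\end{align*}
This is positive for $s=0<t$ and negative for $t=0<s$. So it vanishes on an arc in the positive quadrant.

The assumption of Lemma \ref{lem:box} is a Zariski open condition on the first six rows of $Z$, so one example suffices. By Gale duality there is a $6\times4$ matrix whose minor omitting rows $i<j$ equals $j-i$. For this matrix,
\[
\br{uv}=(8+10s)t^2+(4-23s-36s^2)t-(18s+24s^2),
\]
with discriminant $1296s^4+2616s^3+1729s^2+392s+16$. Modulo $5$ this is $s^4+s^3+4s^2+2s+1$, which is coprime to its derivative. We conclude as in (a).

\smallskip
(c) Take $Z$ to be the identity. The side brackets are the coordinates of the chart \eqref{eq:chart}, and likewise of the chart where $(24)$ has coefficient one. Setting some of them to zero, we restrict six of the lines to the form
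\begin{align*}
a_1&=(24)+\tau_1(12), & b_1&=(13)+\tau_1'(34),\\
a_2&=(13)+\tau_2(12)+\tau_3(14), & b_2&=(24)+\tau_2'(34)+\tau_3'(23),\\
e_1&=(13)+x(12)+\tau_4(34)+x\tau_4(24), & e_2&=(13)+y(14)+\tau_5(23)+y\tau_5(24).
\end{align*}
The brackets of the five edges among them are
\[
\tau_1\tau_1'-1,\qquad \tau_4(\tau_2-x),\qquad x\tau_2'-1,\qquad \tau_5(\tau_3-y),\qquad y\tau_3'-1.
\]
Where all coordinates are non-zero, they transversally cut out a torus with coordinates $\tau_1,\ldots,\tau_5$. The six lines lie in $\aA$ exactly when all $\tau_j$ are positive.

Let $u$ meet $(34),a_1,a_2$, and let $v$ meet $(12),b_1,b_2$. Both triples are pairwise skew. The diagonal torus of $\mathrm{PGL}_4$ acts simply transitively on $(\tau_1,\tau_2,\tau_3)$, and its positive part preserves $\aA$. For $\tau_1=\tau_2=\tau_3=1$, the conics are
\begin{align*}
u&=s(13)+(1+s)(14)+s(34)+s^2(23)+s(1+s)(24),\\
v&=(1+t)(13)+t(12)+(14)+t(1+t)(23)+t(24),
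\end{align*}
and
\[
\br{uv}=-ts^2+(t^2-1)s+t(1+t).
\]
The discriminant is $q(-t)$, so Lemma \ref{lem:box} applies. We obtain a variety $S$ birational to $E\times\mathbb A^5$ that satisfies (C1) and (i). Condition (C2) holds for the order $u,v,a_1,b_1,a_2,b_2,e_1,e_2$.

For every $t>0$ there is a root $s>0$. There $u,v\in\aA$ and $\br{u\,13}<0$, which gives (iii). Lemma \ref{lem:box} applies in every fibre over the positive $\tau$-orthant. Hence $\theta=k(\tau)\,d\tau_1\wedge\cdots\wedge d\tau_5\wedge\omega$, where $k$ has no zero or pole on that orthant. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
A connected graph on $k$ vertices can have any number of cycles from $0$ to $\binom{k-1}{2}$. Glue such a graph along one vertex to $T_{11}$ or $G_8$ at $u$, with $k=L-10$ or $k=L-7$ respectively. In the stated ranges this produces a summand of $\nN_{L,c}$ that extends $T_{11}$ or $G_8$ at $u$. Now apply Corollary \ref{cor:genus} to the cuts constructed above.
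\end{proof}

\begin{remark}
The curve in cases (a) and (c) has $j$-invariant $-2^{12}/11$. As a complex curve it is the modular curve $X_1(11)$.
\end{remark}

\section{Universality of negative geometries}\label{sec:murphy}

We now show that elliptic curves are only the first instance of a general phenomenon.

\begin{theorem}\label{thm:murphy}
Let $f,g_1,\ldots,g_k\in\mathbb Z[\xi_1,\ldots,\xi_N]$, with $f$ irreducible over $\C$. Suppose that
\[
B=\{\xi\in\R^N_{>0}\mid f(\xi)=0,\ g_1(\xi)>0,\ldots,g_k(\xi)>0\}
\]
is Zariski dense in $X=\{f=0\}$. Then there is a connected bipartite graph whose negative geometry, for every $n\geq4$ and every $Z$, has a face equal to $B$ with weight one and some orientation.
\end{theorem}

Every geometrically irreducible variety over $\Q$ with a smooth real point is birational to such an $X$.

\begin{theorem}\label{thm:almostall}
For every $g\geq1$ there is a connected bipartite graph $G$ with the following property. If $G'$ contains $G$ as an induced subgraph, then $g(\nN_{G'})\geq g$ for every $n\geq4$ and every $Z$. In particular, the proportion of graphs on $[L]$ whose negative geometry has genus less than $g$ tends to zero as $L\to\infty$.
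\end{theorem}

The strategy is to find plane incidence geometry in the boundary of $\aA$. Put
\[
P(x,y)=(13)+x(12)+y(14),\qquad \Lambda(\alpha,\beta)=(24)+\alpha(34)+\beta(23).
\]
For non-negative parameters these lie in $\aA$ and are anchored. Their bracket is a positive multiple of $\alpha x+\beta y-1$. In the rest of this section we therefore call $P(x,y)$ the \emph{point} $(x,y)$, and $\Lambda(\alpha,\beta)$ the \emph{line} $\alpha x+\beta y=1$.

By (A1) and (A2), for non-negative parameters the points are cut out transversally by the sides $(12),(1n)$, and the lines by $(23),(34)$. Up to positive factors, two further side brackets restrict to $x,y$ on points and to $\alpha,\beta$ on lines. All other side brackets are positive.

A \emph{construction} starts from the input points
\[
(x_0,0),\ldots,(x_N,0),\qquad O=(0,h),\qquad R=(\rho,0),\qquad R'=(\rho',0).
\]
Each step does one of the following:
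\begin{itemize}
\item join two distinct points by a line with $\alpha,\beta>0$;
\item draw the vertical or horizontal line through a point, provided it is not an axis;
\item intersect two distinct lines in a point with $x,y>0$;
\item intersect a non-horizontal line with the $x$-axis.
\end{itemize}
The graph of a construction has one vertex for each input. Each step adds a new vertex, adjacent to the one or two objects that it uses. We represent a number $a>0$ by the point $(a,0)$. We call the inputs \emph{admissible} if they are positive, $\rho'>\rho$, and $\rho$ exceeds all sums computed in the construction.

\begin{lemma}\label{lem:staudt}
Let $F$ be a non-zero polynomial with non-negative integer coefficients. There is a construction of $x_0F(x_1/x_0,\ldots,x_N/x_0)$ that is valid for all admissible inputs.
\end{lemma}
\begin{proof}
It suffices to construct $a+b$ and $ab/x_0$ from $a$ and $b$.

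For the sum, obtain $(a,h)$ and $(b,h)$ from verticals and the horizontal through $O$. The join of $(b,h)$ and $R$ meets the join of $O$ and $R'$ at height $(1-\mu)h$, where $\mu\in(0,1)$ satisfies $(1-\mu)b=\mu(\rho'-\rho)$. Draw the horizontal at this height. The join of $(a,h)$ and $R'$ meets it at abscissa
\[
(1-\mu)a+\mu\rho'=(1-\mu)(a+b)+\mu\rho.
\]
Join this point to $R$. The resulting line has negative slope because $a+b<\rho$, and it meets $y=h$ in $(a+b,h)$. A vertical then gives $(a+b,0)$.

For the product, suppose first that $a<c$. The join of $O$ and $(c,0)$ meets the vertical $x=a$ at height $h(1-a/c)$. Projection from $O$ maps the $x$-axis to the horizontal at this height and multiplies abscissas by $a/c$. Using this projection or its inverse, together with a vertical, we can multiply any number by $a/c$ or by $c/a$. Now take $c=a+x_0$ and write $ab/x_0=b\cdot(a/c)\cdot(c/x_0)$.
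\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
Put $\xi_i=x_i/x_0$. Write $f=f^+-f^-$ and $g_j=g_j^+-g_j^-$, using non-zero polynomials with non-negative integer coefficients. First construct $x_0+\cdots+x_N$, which makes the graph connected. Then construct all the numbers $x_0f^\pm(\xi)$ and $x_0g_j^\pm(\xi)$, the verticals through them, and the join of $O$ and $(x_0f^-,0)$. Add one last point on the $x$-axis, adjacent to this join and to the vertical $x=x_0f^+$. Let $G$ be the resulting bipartite graph.

At each step, the new incidences are linear equations in the free coordinates of the new vertex, with an invertible matrix. The last vertex has one additional equation, which reduces to $f(\xi)/f^-(\xi)=0$. So the Jacobian matrix of all equations is block triangular. It has full rank at every admissible input with $f(\xi)=0$ and $df(\xi)\neq0$.

The Zariski closure $S$ of these configurations thus satisfies (C1). It also satisfies (C2), because points and lines span complementary subspaces of $\wedge^2\C^4$, and two earlier neighbours are always distinct. Hence $S$ is a cut of $G$. It is birational to $X\times\mathbb A^4$, with coordinates $\xi$ and
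\[
\tau=(1/\rho',\ 1/\rho,\ h,\ x_0).
\]

All admissible configurations on $S$ lie in $S_+$. Conversely, all inputs are non-negative on $S_+$. Indeed, if $P(x,0)$ lies in $\aA$, then by (A1) it is proportional to a non-negative combination of $(12),(13),(2n)$. These chords are linearly independent, so $x\geq0$. For $P(0,y)$ the same argument applies with $(13),(14),(24)$.

Let $X^\circ$ be a connected component of the smooth real points of $X$ in $\R^N_{>0}$. The admissible inputs over $X^\circ$ form a connected set that contains the corner. On this set $\theta$ has no zero or pole. So it defines the product of the standard orientation in $\tau$ and an orientation of $X^\circ$.

Finally, obtain $G'$ from $G$ by joining the point $(x_0g_j^-,0)$ to the vertical $x=x_0g_j^+$ for each $j$. This graph is again bipartite. On admissible inputs the new brackets have the signs of $-g_j(\xi)$. By Proposition \ref{prop:cut}, the weight $\varphi_{G'}$ on admissible inputs is the indicator function of $\xi\in B$. By \eqref{eq:corner}, its boundary along $\tau_1,\ldots,\tau_4$ is $B$ with weight one.
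\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almostall}]
Choose a prime $p\geq2g+1$. Let $G$ and $S$ be as in the previous proof, for $f=\xi_1^p+\xi_2^2-1$ and $k=0$. The smooth projective model $C$ of $X$ has genus $(p-1)/2$, and its Jacobian is simple \cite[Section 8.4]{Shimura}. The positive part of $X(\R)$ is a single smooth arc, on which the holomorphic form $\omega=d\xi_1/\xi_2$ has no zero. The previous proof therefore verifies the assumptions of Corollary \ref{cor:genus}, with $W$ the whole vertex set. This gives the first claim.

For the second, let $G$ have $L_0$ vertices, and choose $\lfloor L/L_0\rfloor$ disjoint subsets of $[L]$ of size $L_0$. A uniformly random graph induces a copy of $G$ on each of them independently, with a fixed positive probability.
\end{proof}

\begin{remark}
The elliptic curve in \cite[Section 6]{KPS1} misses the semi-algebraic set considered there, and blowing it up removes the genus. Our curves carry faces, and by Proposition \ref{prop:obstruction} no birational modification removes their contribution.

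These results do not obstruct the loop amplituhedron itself, whose BCFW triangulation is the subject of \cite{Galashin}. Each cut in Section \ref{sec:small} has two non-adjacent vertices with negative bracket, such as the leaves $(35)$ and $(46)$ of $T_6$. Adding or deleting the edge between them leaves the face unchanged. So the face cancels in the alternating sum over all graphs on the same vertices. This cancellation pairs graphs with $c$ and $c+1$ cycles, which the loops of loops expansion separates.

For $n=4$, forms of orders zero and one are given in \cite{AHT,BOPT}, and Theorem \ref{thm:expansion} obstructs all orders from three on. We do not know whether the term of order two has genus zero.
\end{remark}

\end{document}
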